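\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\Betti}{\mathcal{B}\kern -.5pt etti}
\newcommand{\VB}{\mathcal{VB}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Id}{Id}

\begin{document}

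\title[The Betti number stratification of bundles on $\PP^n$]{The Betti number stratification of bundles on $\PP^n$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang stratified the bundles on $\PP^n$ with vanishing lower cohomologies and a given Hilbert function by their Betti numbers, and proved that the closed strata form a graded lattice that is stable under intersection.
We give a short, elementary proof.
The number of relations in each degree ranges over an explicit interval, independently of the other degrees, and it equals the nullity of a scalar block in any presentation matrix.
The first fact gives the lattice and the second gives the closures.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns vector bundles $\E$ on $\PP^n$ with
\begin{equation}
H^i(\E(t))=0\quad\text{for } 1\le i\le n-2 \text{ and all } t\in\ZZ. \tag{$\dagger$}\label{dagger}
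\end{equation}
On $\PP^2$ this is no restriction.
Such a bundle has a minimal resolution
\[
0\to\bigoplus_i\OO(-a_i)\to\bigoplus_j\OO(-b_j)\to\E\to0,
\]
and the ascending sequences $\ua=(a_i)$ and $\ub=(b_j)$ are its \emph{Betti numbers}.

Fix the Hilbert function $H(t)=\dim H^0(\E(t))$ of one such bundle.
Let $\VB(H)$ be the set of isomorphism classes of bundles that satisfy \eqref{dagger} and have Hilbert function $H$.
It inherits a topology from the varieties of presentation matrices (Section~\ref{sec:strata}).
Let $\Betti(H)$ be the set of Betti numbers that occur in $\VB(H)$, and let $\VB(\ua,\ub)$ be the stratum of bundles with Betti numbers $(\ua,\ub)$.
Write $(\ua,\ub)+\uc$ for the result of inserting the entries of a finite sequence $\uc$ into both $\ua$ and $\ub$.
We order pairs by $(\ua,\ub)\preceq(\ua,\ub)+\uc$, and grade them by the number of entries common to $\ua$ and $\ub$, counted with multiplicity.
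Our purpose is to give a short proof of the following result.

\begin{maintheorem}[{Zhang \cite[Theorems 2.7 and 2.17]{Z}}]
The poset $\Betti(H)$ is a graded lattice.
The closed strata $\overline{\VB(\ua,\ub)}\subseteq\VB(H)$, ordered by inclusion, form the dual graded lattice.
If $(\ua'',\ub'')$ is the join of $(\ua,\ub)$ and $(\ua',\ub')$, then
\[
\overline{\VB(\ua,\ub)}\cap\overline{\VB(\ua',\ub')}=\overline{\VB(\ua'',\ub'')}.
\]
\end{maintheorem}

In Section~\ref{sec:res} we determine $\Betti(H)$.
Let $h$ be the $n$-th difference of $H$, let $\ua(t)$ be the multiplicity of $t$ in $\ua$, and put $m_+=\max(m,0)$.
The numbers $\ua(t)$, of which finitely many are nonzero, determine the pair, and the only constraints on them are
\[
\bigl(h(t-1)-h(t)\bigr)_+\le\ua(t)\le\bigl(h(t-1)-n\bigr)_+ .
\]

In Section~\ref{sec:strat} we deduce the Main Theorem.
No constraint involves two different numbers $\ua(t)$, so meet and join are the pointwise minimum and maximum.
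The closure of a stratum is obtained by replacing the equalities that prescribe the $\ua(t)$ with inequalities.

\bigskip

The possible Betti numbers were found by Bohnhorst and Spindler \cite{BS} in rank $n$, and by Zhang \cite[Theorem 1.3]{Z} in every rank.
We reprove their criterion.
The band matrix in our proof is taken from \cite{Z}, and the device of passing to a corner of the matrix occurs, as we recall, already in \cite{BS}.

The other ideas have precedents for perfect ideals of height two.
There, bounds on the Betti numbers in each degree are due to Campanella \cite{Ca}.
Iarrobino \cite[Section 2.2]{I}, adapting a method of Boij, described the Betti strata of ideals in two variables through the ranks of scalar blocks; see also Conca and Valla \cite[Section 4]{CV} and Constantinescu \cite{Co}.
Cancelling common terms by deforming a matrix goes back at least to Diesel \cite{D}, and our deformation is a simplified form of the one in \cite[Lemma 2.18]{Z}.

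\bigskip

The only earlier proof of the Main Theorem that we know is the one in \cite{Z}.
Ours assumes no result of that paper, and it is simpler in three places.

(1) For the lattice property, \cite{Z} tracks indices as entries are inserted and deleted, and constructs joins by two successive inductions (Lemmas 2.5, 2.8, 2.9 and Theorem 2.7 there).
The inequalities above make these steps unnecessary.

(2) For the closures, \cite{Z} lifts resolutions in flat families over local rings, passes to generic fibers, and compares orbit spaces (Lemmas 2.13, 2.14, 2.19 and 2.20 there).
We use the semicontinuity of the rank of a scalar matrix.

(3) For the criterion on Betti numbers, \cite{Z} uses the Eagon--Northcott complex, openness of exactness in families, a theorem of Giusti and Merle on matrices with a block of zeros, and Serre's theorem on superheight (Lemmas 1.4 and 1.5 there).
We use the completeness of $\PP^n$ and one dimension count in affine space.

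\section{Resolutions of bundles}\label{sec:res}

Let $k$ be an algebraically closed field of any characteristic, and let $R=k[x_0,\dots,x_n]$.
Varieties are identified with their sets of $k$-points.
On $\PP^1$ every bundle splits, so $\VB(H)$ is a point and the Main Theorem is trivial.
We therefore assume $n\ge2$.

A \emph{pair} $(\ua,\ub)$ consists of two finite ascending sequences of integers.
As above, $\ua(t)$ and $\ub(t)$ denote the multiplicities of $t$.
Put $L(\ua)=\bigoplus_iR(-a_i)$, and let $\Hom(L(\ua),L(\ub))$ be the vector space of maps of degree zero.
Such a map $\varphi$ is a matrix whose entry in row $j$ and column $i$ is a form of degree $a_i-b_j$.
It is \emph{minimal} if $\varphi(0)=0$, that is, if all entries with $a_i\le b_j$ vanish.
Set
\[
\M(\ua,\ub)=\{\varphi\in\Hom(L(\ua),L(\ub))\mid \varphi(x)\text{ is injective for all } 0\ne x\in k^{n+1}\}.
\]
This set is open, because its complement is the projection of a closed subset of the product $\Hom(L(\ua),L(\ub))\times\PP^n$.
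For $\varphi\in\M(\ua,\ub)$, the cokernel of the associated map of sheaves is a bundle, which we call $\E_\varphi$.

The following standard facts underlie the definition of the Betti numbers.
We write $H^i_*(\E)=\bigoplus_tH^i(\E(t))$.

\begin{proposition}\label{prop:res}
If $\varphi\in\M(\ua,\ub)$, then $\E_\varphi$ satisfies \eqref{dagger} and the sequence
\begin{equation}\label{eq:res}
0\to L(\ua)\xrightarrow{\varphi}L(\ub)\to H^0_*(\E_\varphi)\to0
\end{equation}
is exact.
Every bundle satisfying \eqref{dagger} is isomorphic to $\E_\varphi$ for a minimal $\varphi$ in some $\M(\ua,\ub)$.
\end{proposition}

\begin{proof}
The first statement follows from the long exact cohomology sequence, since $H^i_*(\OO)=0$ for $0<i<n$.
Suppose that $\E$ satisfies \eqref{dagger}.
The finitely generated module $N=H^0_*(\E)$ has local cohomology $H^0_{\mathfrak m}(N)=H^1_{\mathfrak m}(N)=0$ and $H^{i+1}_{\mathfrak m}(N)=H^i_*(\E)=0$ for $1\le i\le n-2$, where $\mathfrak m=(x_0,\dots,x_n)$.
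So $N$ has depth at least $n$, and projective dimension at most one by the Auslander--Buchsbaum formula.
Its minimal free resolution sheafifies to a resolution of $\E$, which stays exact on fibers because $\E$ is locally free.
\end{proof}

When $\varphi$ is minimal, \eqref{eq:res} is the minimal free resolution, and $(\ua,\ub)$ is by definition the pair of Betti numbers of $\E_\varphi$.

\subsection{Betti numbers}

We first decide which pairs occur.

\begin{theorem}\label{thm:betti}
There is a bundle satisfying \eqref{dagger} with Betti numbers $(\ua,\ub)$ if and only if
\begin{equation}\label{eq:adm}
\#\{j\mid b_j<t\}-\#\{i\mid a_i\le t\}\ge n\quad\text{for every entry $t$ of $\ua$.}
\end{equation}
\end{theorem}

This is the condition $a_i>b_{i+n}$ of \cite{BS,Z}, indexed by degree instead of position.
The proof needs one lemma.
It is a case of the classical bound on the height of an ideal of maximal minors \cite{EN}, and we prove it directly.

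\begin{lemma}\label{lem:dim}
Let $\psi$ be a $p\times q$ matrix over $R$ with $q\ge1$.
If $\psi(0)=0$ and $\psi(x)$ is injective for all $x\ne0$, then $p-q\ge n$.
\end{lemma}

\begin{proof}
Clearly $p\ge q$.
Let $D\subset k^{pq}$ be the closed set of non-injective matrices.
It is the image of $\{(A,[v])\mid Av=0\}$, a vector bundle of rank $p(q-1)$ over $\PP^{q-1}$, under a generically injective map.
So $D$ is irreducible of codimension $p-q+1$.

The affine dimension theorem \cite[Proposition I.7.1]{Ha} says that, for irreducible subvarieties $X,Y$ of an affine space, each component of $X\cap Y$ has dimension at least $\dim X-\operatorname{codim}Y$.
In $k^{n+1}\times k^{pq}$, the graph of $\psi$ meets $k^{n+1}\times D$ exactly at the origin.
Hence $0\ge(n+1)-(p-q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
By Proposition~\ref{prop:res}, we must show that $\M(\ua,\ub)$ contains a minimal map if and only if \eqref{eq:adm} holds.

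Let $\varphi\in\M(\ua,\ub)$ be minimal and let $t$ be an entry of $\ua$.
Put $p=\#\{j\mid b_j<t\}$ and $q=\#\{i\mid a_i\le t\}$.
By minimality, the first $q$ columns of $\varphi$ vanish below row $p$.
So Lemma~\ref{lem:dim} applies to the upper left $p\times q$ corner, and $p-q\ge n$.

Conversely, \eqref{eq:adm} with $t=a_i$ shows that $b_i,\dots,b_{i+n}$ exist and are less than $a_i$.
Let $(e_i)$ and $(f_j)$ be the standard bases of $L(\ua)$ and $L(\ub)$, and define a minimal map by
\[
\varphi(e_i)=\sum_{m=0}^n x_m^{\,a_i-b_{i+m}}f_{i+m}.
\]
Given $x\ne0$, let $m$ be the least index with $x_m\ne0$.
For each $i$, the first nonzero entry in column $i$ of $\varphi(x)$ lies in row $i+m$.
The columns are therefore independent, so $\varphi\in\M(\ua,\ub)$.
\end{proof}

\subsection{Hilbert functions}

We now show that condition \eqref{eq:adm} separates by degree once the Hilbert function is fixed.

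For the rest of the paper, $H$ is the Hilbert function of a bundle satisfying \eqref{dagger}, and $h=\partial^nH$, where $\partial F(t)=F(t)-F(t-1)$.
A function that vanishes for $t\ll0$ is determined by its $n$-th difference.
For the Hilbert function of $R(-c)$, this difference is $1$ when $t\ge c$ and $0$ otherwise.
Thus \eqref{eq:res} shows that, for $\varphi\in\M(\ua,\ub)$, the bundle $\E_\varphi$ has Hilbert function $H$ if and only if
\begin{equation}\label{eq:h}
h(t)=\#\{j\mid b_j\le t\}-\#\{i\mid a_i\le t\}\quad\text{for all }t.
\end{equation}
In particular, $h$ is zero for $t\ll0$ and constant for $t\gg0$.

\begin{theorem}\label{thm:box}
The map $(\ua,\ub)\mapsto(\ua(t))_{t\in\ZZ}$ is an isomorphism of posets from $\Betti(H)$ onto the set of finitely supported functions $u\colon\ZZ\to\ZZ$ satisfying
\begin{equation}\label{eq:box}
\bigl(h(t-1)-h(t)\bigr)_+\le u(t)\le\bigl(h(t-1)-n\bigr)_+\quad\text{for all }t,
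\end{equation}
with the pointwise order.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:betti}, the set $\Betti(H)$ consists of the pairs that satisfy \eqref{eq:adm} and \eqref{eq:h}.
Taking differences, we see that \eqref{eq:h} is equivalent to
\begin{equation}\label{eq:b}
\ub(t)=\ua(t)+h(t)-h(t-1)\quad\text{for all }t.
\end{equation}
The left inequality in \eqref{eq:box} says exactly that $\ua(t)=u(t)$ and the resulting $\ub(t)$ are nonnegative.
So the pairs satisfying \eqref{eq:h} correspond bijectively to the finitely supported functions satisfying the left inequality, and $\preceq$ corresponds to the pointwise order.

For such a pair, the left side of \eqref{eq:adm} equals $h(t-1)-\ua(t)$.
Hence \eqref{eq:adm} says that, for each $t$, either $\ua(t)=0$ or $\ua(t)\le h(t-1)-n$.
This is the right inequality.
\end{proof}

\section{The stratification by Betti numbers}\label{sec:strat}

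\subsection{The lattice of Betti numbers}

The first assertion of the Main Theorem can be read off from Theorem~\ref{thm:box}.

\begin{corollary}\label{cor:lattice}
The poset $\Betti(H)$ is a distributive lattice, graded by the number of entries common to $\ua$ and $\ub$.
\end{corollary}

\begin{proof}
The set of functions in Theorem~\ref{thm:box} is closed under pointwise minimum and maximum, so it is a distributive lattice.
A covering relation raises a single value $u(t)$ by one.
By \eqref{eq:b}, it raises $\sum_t\min(\ua(t),\ub(t))$ by one.
\end{proof}

\begin{example}
Let $n=3$, and let $H$ be the Hilbert function of a bundle with $\ua=(0)$ and $\ub=(-1,-1,-1,-1,-1)$.
Then $h(t)=0$ for $t<-1$, $h(-1)=5$, and $h(t)=4$ for $t\ge0$.
The intervals \eqref{eq:box} are $\{0\}$ for $t<0$, $\{1,2\}$ for $t=0$, and $\{0,1\}$ for $t>0$.
So $\Betti(H)$ is the lattice of finite subsets of $\{0,1,2,\dots\}$.
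Its $2$-regular part is the lattice computed in \cite[Example 2.11]{Z}.
\end{example}

\subsection{The closed strata}\label{sec:strata}

It remains to specify the topology and to compute the closures.

\begin{definition}\label{def:top}
For each $(\ua,\ub)\in\Betti(H)$, Proposition~\ref{prop:res} and \eqref{eq:h} give a map
\[
\pi\colon\M(\ua,\ub)\to\VB(H),\qquad\varphi\mapsto[\E_\varphi],
\]
where $\varphi$ need not be minimal.
A subset of $\VB(H)$ is \emph{closed} if its preimage under each of these maps is Zariski closed.
\end{definition}

The definition in \cite{Z} uses only a cofinal family of these maps.
We check at the end of the section that it gives the same topology.

\begin{theorem}\label{thm:closure}
For every $(\ua,\ub)\in\Betti(H)$,
\[
\overline{\VB(\ua,\ub)}=\bigcup_{(\ua',\ub')\succeq(\ua,\ub)}\VB(\ua',\ub'),
\]
where the union runs over pairs in $\Betti(H)$.
\end{theorem}

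For the proof we must read the Betti numbers from a presentation that may not be minimal.
Given $\varphi\in\Hom(L(\ua'),L(\ub'))$, let $\varphi_t$ be the scalar block formed by the rows with $b'_j=t$ and the columns with $a'_i=t$.
It is the degree $t$ part of $\varphi\otimes_Rk$.

\begin{lemma}\label{lem:ker}
If $\varphi\in\M(\ua',\ub')$ and $\E_\varphi$ has Betti numbers $(\ua,\ub)$, then $\ua(t)=\dim\ker\varphi_t$ for all $t$.
\end{lemma}

\begin{proof}
Both sides equal $\dim\Tor_1^R(H^0_*(\E_\varphi),k)_t$.
The left side computes it from the minimal resolution, and the right side from the resolution given by $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closure}]
Let $Z$ be the union on the right.
By Theorem~\ref{thm:box} and Lemma~\ref{lem:ker}, its preimage under any of the maps $\pi$ is
\[
\{\varphi\mid\dim\ker\varphi_t\ge\ua(t)\text{ for all }t\}.
\]
This set is cut out by minors of the blocks $\varphi_t$.
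So $Z$ is closed, and it contains $\VB(\ua,\ub)$.

Conversely, a point of $Z$ has the form $\pi(\varphi)$ with $\varphi\in\M(\ua',\ub')$ minimal and $(\ua',\ub')=(\ua,\ub)+\uc$.
Consider the map
\[
\varepsilon=0\oplus\Id\colon L(\ua)\oplus L(\uc)\to L(\ub)\oplus L(\uc).
\]
The set $U=\{s\in k\mid\varphi+s\varepsilon\in\M(\ua',\ub')\}$ is open and contains $0$.
Since $\varphi$ is minimal, $(\varphi+s\varepsilon)_t=s\varepsilon_t$, whose kernel has dimension $\ua(t)$ when $s\ne0$.
By Lemma~\ref{lem:ker} and \eqref{eq:b}, the continuous map $s\mapsto\pi(\varphi+s\varepsilon)$ sends $U\setminus\{0\}$ into $\VB(\ua,\ub)$.
As $U\setminus\{0\}$ is dense in $U$, the point $\pi(\varphi)$ lies in $\overline{\VB(\ua,\ub)}$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Corollary~\ref{cor:lattice}, $\Betti(H)$ is a graded lattice.
The strata are nonempty and pairwise disjoint, so Theorem~\ref{thm:closure} gives
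\[
\overline{\VB(\ua,\ub)}\supseteq\overline{\VB(\ua',\ub')}\iff(\ua,\ub)\preceq(\ua',\ub').
\]
Hence the closed strata form the dual graded lattice.
By the same theorem, the intersection of two closed strata is the union of the strata indexed by the common upper bounds of the two pairs.
These are exactly the pairs above their join $(\ua'',\ub'')$, so the intersection is $\overline{\VB(\ua'',\ub'')}$.
\end{proof}

Finally, we compare the topologies.
For each $d$ such that $\VB(H)$ contains a $d$-regular bundle, Zhang takes the largest pair $(\ua^d,\ub^d)$ among the Betti numbers of those bundles.
The set of $d$-regular bundles receives the quotient topology from $\M(\ua^d,\ub^d)$, and $\VB(H)$ is the direct limit over $d$ \cite[Section 2.2]{Z}.
(There $\M$ is defined by requiring the ideal of maximal minors to have depth at least $n+1$.
This means that the minors have no common zero in $\PP^n$, which is our condition.)

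\begin{proposition}
This construction is well defined and yields the topology of Definition~\ref{def:top}.
\end{proposition}

\begin{proof}
A bundle with Betti numbers $(\ua,\ub)$ is $d$-regular if and only if $b_j\le d$ and $a_i\le d+1$ for all $i,j$; see \cite[Section 20.5]{E}.
In $\Betti(H)$ this condition is preserved by joins and by passing to smaller pairs.
Only finitely many pairs satisfy it: \eqref{eq:b} fixes $\ua(t)$ for $t>d$, while \eqref{eq:box} bounds each $\ua(t)$ and forces $\ua(t)=0$ for $t\ll0$.
So the largest pair $(\ua^d,\ub^d)$ exists.

If $(\ua,\ub)+\uc=(\ua^d,\ub^d)$, then the map $\pi$ on $\M(\ua,\ub)$ factors through the morphism
\[
\M(\ua,\ub)\to\M(\ua^d,\ub^d),\qquad\varphi\mapsto\varphi\oplus\Id_{L(\uc)}.
\]
Together with Lemma~\ref{lem:ker}, this shows that the image of $\M(\ua^d,\ub^d)$ is exactly the set of $d$-regular bundles in $\VB(H)$.
A set is therefore closed in the direct limit if and only if its preimage in every $\M(\ua^d,\ub^d)$ is closed.
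Every pair in $\Betti(H)$ lies below some $(\ua^d,\ub^d)$, so by the factorization this holds if and only if its preimage in every $\M(\ua,\ub)$ is closed.
\end{proof}

\end{document}
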